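\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{BMineq}{Brunn-Minkowski inequality}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Degrees of Minimal Networks]{The Order of Growth of Vertex Degrees of Minimal Networks in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How fast does the largest degree of a vertex of a Steiner minimal tree in an $n$-dimensional Minkowski space grow with $n$? Conjectures of D.\ Cieslik (1990) and F.\ Morgan (1992) predict the order $2^n$, while the best upper bound has been $O(2^nn^2\log n)$. We prove that the order is exactly $2^n$, both for given points and for Steiner points. We also observe that degree $2^n$ occurs for piecewise smooth elliptic norms, for which M.\ Conger conjectured the bound $2n$.
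\end{abstract}
\maketitle

\section{Introduction}
In \cite{C} Cieslik showed that the vertex degrees of a shortest network in a Minkowski space are bounded in terms of the dimension $n$ alone, and conjectured the bound $2^{n+1}-2$. For Steiner points Morgan \cite{M} proposed the bound $2^n$, a value attained when the unit ball is a cube. Even the order of magnitude predicted by these conjectures has remained unproved, the best estimate being Swanepoel's $O(2^nn^2\log n)$ \cite{S3}. See \cite{S4} and \cite[section 6.2]{S5} for accounts of the problem. Here we determine the order of magnitude (theorem \ref{mainth}), although not the best constant. The method grows out of \cite{S1}, where problems arising from smooth norms are treated by summing a collapsing inequality over test vectors, and by applying the Brunn-Minkowski inequality to translates of a ball.

\section{Preliminaries}
Let $(\R^n,\Phi)$ be a {\it Minkowski space}, that is, let $\Phi$ be a norm on $\R^n$. We assume $n\geq2$. We write $B$ for the closed unit ball, $B(x,r)=x+rB$, and $\Phi_2$, $\Phi_\infty$ for the Euclidean and maximum norms. A norm is {\it elliptic} if it is the sum of a Euclidean norm and another norm. An integer is called {\it large} if it exceeds a suitable absolute constant, independent of $n$ and $\Phi$.

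A {\it Steiner minimal tree} of a finite set of {\it given points} is a tree of least total $\Phi$-length among the trees with straight edges whose vertices include the given points. Its other vertices are {\it Steiner points}. For a finite nonempty $Y\subseteq\R^n$ we let $\lambda(Y)$ be the least length of a tree with vertex set exactly $Y$.

Lebesgue measure is normalized by $\vol(B)=1$, and $\mu=2^{-n}\vol$ is the uniform probability measure on $2B$. For a subspace $E$, Lebesgue measure $\vol_E$ on $E$ and its translates is normalized by $\vol_E(B\cap E)=1$. Our main tool is the following; see \cite[section 7.1]{Sch}.

\begin{BMineq}
For nonempty compact $U,V\subseteq\R^n$ and $0\leq\theta\leq1$,
$$\vol((1-\theta)U+\theta V)^{1/n}\geq(1-\theta)\vol(U)^{1/n}+\theta\vol(V)^{1/n}.$$
\end{BMineq}

We need some well-known facts about the {\it covariogram} \cite{Ma}
$$\psi(w)=\vol\{z\in B\mid z+w\in B\}.$$
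For $\Phi(w)<2$ this set contains $B(-w/2,1-\Phi(w)/2)$, so $\psi(w)\geq(1-\Phi(w)/2)^n$. By the Brunn-Minkowski inequality the even function $-\ln\psi$ is convex on the interior of $2B$. Its directional derivative at $0$,
$$\Psi(w)=\lim_{t\downarrow0}\frac{1-\psi(tw)}{t},$$
is therefore a seminorm. Cutting $B$ into chords parallel to $w$ shows that $\psi(tw)$ is a convex function of $t\geq0$. These observations give
\begin{equation}\label{cov}
\Psi(w)\leq\tfrac n2\Phi(w)\qquad\text{and}\qquad 1-\Psi(w)\leq\psi(w)\leq e^{-\Psi(w)}
\end{equation}
for all $w\in\R^n$. Since $\psi$ has bounded support, $\Psi$ is in fact a norm.

\section{Extremal Degrees}
Put $h(y)=\max\{1-\Phi(y),0\}$. We study finite sets $S$ of unit vectors under one of the following {\it shortcut conditions}:
$$\begin{array}{lll}
(C) & \displaystyle\sum_{x\in S}\max_{y\in Y}h(y-x)\leq\lambda(Y\cup\{0\})\text{ for all finite }Y\neq\emptyset & \text{({\it strong})}\\[12pt]
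(C') & \displaystyle\sum_{x\in S}h(y-x)\leq\Phi(y)\text{ for all }y\in\R^n & \text{({\it weak})}
\end{array}$$
Both pass to subsets of $S$, and $(C')$ is the case $|Y|=1$ of $(C)$.

Every vertex of a Steiner minimal tree yields a set satisfying $(C)$ whose cardinality is the degree of the vertex. Indeed, move the vertex to $0$, dilate until its edges are longer than $1$, and let $S$ consist of the unit vectors on these edges. They are distinct, since overlapping edges could be shortened. Given $Y$, add a shortest tree on $Y\cup\{0\}$, and for each $x\in S$ at distance less than $1$ from $Y$ replace the segment $[0,x]$ by a shortest segment from $x$ to $Y$. The given points remain connected, so the length has not decreased. This is $(C)$.

Let $v(n)$ be the largest degree of a vertex, and $s(n)$ that of a Steiner point, over all Steiner minimal trees in all $n$-dimensional Minkowski spaces. It is known that
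$$2^n\leq s(n)\leq v(n)\leq3^n-2\qquad\text{and}\qquad v(n)=O(2^nn^2\log n);$$
see \cite{M}, \cite{C} and \cite{S3}. The last bound comes from coverings of $B$ by smaller homothets. For smooth norms the degrees are at most $n+1$ \cite{LM,S2}. For piecewise differentiable elliptic norms Conger conjectured that Steiner points have degree at most $2n$; see \cite{S4}, where $2n$ is attained by adding a multiple of $\Phi_2$ to the $\ell_1$ norm. We first note that the same perturbation of $\Phi_\infty$ refutes this conjecture for all $n\geq3$.

\begin{theorem}\label{th1}
For every $n\geq2$ there is an $\varepsilon>0$ such that the star joining $0$ to $\{-1,1\}^n$ is a Steiner minimal tree of $\{-1,1\}^n$ for the norm $\Phi_\infty+\varepsilon\Phi_2$.
\end{theorem}
\begin{proof}
If edges of length $0$ are allowed, it suffices to compare the star with trees whose leaves are the $2^n$ given points and whose inner vertices have degree $3$. Fix one of the finitely many combinatorial types. Let $L_\infty(z)$ and $L_2(z)$ be the lengths in the two norms, where the vector $z$ lists the positions of the inner vertices. The star corresponds to $z=0$, and $L_\infty(0)=2^n$.

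Suppose $L_\infty(z)\leq2^n$. A walk around the tree traverses each edge twice and splits into $2^n$ paths between leaves, each of $\Phi_\infty$-length at least $2$. Any two leaves are consecutive in some such walk, so every path between two leaves has length exactly $2$. Choosing a leaf in each of the four branches at an inner edge, we see that this edge has length $0$. Hence the inner vertices coincide in a point at distance $1$ from all of $\{-1,1\}^n$, and $z=0$.

Thus the convex piecewise linear function $L_\infty$ has its only minimum at $0$, which implies $L_\infty(z)\geq L_\infty(0)+c\Phi_2(z)$ for some $c>0$. As $L_2$ is Lipschitz, $L_\infty+\varepsilon L_2$ is also least at $0$ for all sufficiently small $\varepsilon$.
\end{proof}

We turn to upper bounds. If $\Phi$ is smooth and $x^*$ is the norming functional of $x$, then letting $y\to0$ along rays turns $(C')$ into
$$\sum_{x\in S}\max\{x^*(y),0\}\leq\Phi(y).$$
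This is the strong collapsing condition of \cite{S1} for the functionals $x^*$, and the bound $2n$ is obtained there by summing it over an Auerbach basis and its negative. Without smoothness these $2n$ test vectors need not detect the points of $S$ at all, and we integrate over $B$ instead. The result may also be viewed as a fractional version, in the sense of \cite{N}, of the argument in \cite{S3}. It already improves the above estimates of $v(n)$ for every $n\geq3$.

\begin{theorem}\label{th2}
If $S$ satisfies $(C')$, then $|S|\leq n2^n$.
\end{theorem}
\begin{proof}
For $x\in S$ and $0<t<1$, the set of $y\in B$ with $h(y-x)\geq t$ contains $B(\frac{1+t}2x,\frac{1-t}2)$. Therefore $\int_Bh(y-x)\,dy\geq2^{-n}/(n+1)$. Now integrate $(C')$, using $\int_B\Phi(y)\,dy=n/(n+1)$.
\end{proof}

The factor $n$ is lost because it costs about $1$ to reach a typical test point, while each ball $B(x,1)$ containing it saves only about $1/n$. We shall share this cost among many test points that are close to each other but lie in different balls. They will be found on translates of a subspace of low dimension.

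The first lemma supplies the subspace. Its second half uses maximal determinants, as in the proof of Auerbach's lemma, and is essentially the comparison of widths due to Mityagin and Henkin \cite{MH} (see also \cite{U}).

\begin{lemma}\label{lem1}
If $m$ is large and $n\geq m^2$, then at least one of the following holds.
\begin{itemize}
\item[(i)] There is a compact $U\subseteq2B$ with $\mu(U)\leq e^{-m}$ such that $\vol(B(x,1)\setminus U)\leq\frac1{10}$ for all $x\in B$.
\item[(ii)] There is an $m$-dimensional subspace $E$ such that $\Psi(w)\geq n\Phi(w)/m^4$ for all $w\in E$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta=n/m^2$. Suppose first that there is a subspace $F$ of dimension less than $m$ such that each point of $B$ is within $\Psi$-distance $\delta$ of $F$. If the points of $N\subseteq B$ have mutual $\Psi$-distances greater than $3\delta$, then their nearest points in $F$ have mutual $\Psi$-distances greater than $\delta$, and $\Psi$-norms at most $\frac n2+\delta$ by \eqref{cov}. Comparing volumes in $F$ gives $|N|\leq(m^2+3)^m$. Take a maximal such $N$, and set
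$$t=\frac1{30\delta}<1,\qquad U=tN+(2-t)B\subseteq2B.$$
Then $\mu(U)\leq|N|(1-t/2)^n\leq(m^2+3)^me^{-m^2/60}\leq e^{-m}$. Given $x\in B$, choose $u\in N$ with $\Psi(x-u)\leq3\delta$. By \eqref{cov}, all $z\in B$ outside a set of volume at most $\frac1{10}$ satisfy $z+t(x-u)\in B$, and for these
$$x+z=tu+(1-t)x+\bigl(z+t(x-u)\bigr)\in U.$$
This proves (i).

Suppose now that there is no such $F$. Let $\Delta_0=1$, and let $\Delta_j$ be the maximum of $|\det(f_a(v_b))_{a,b\leq j}|$ over vectors $v_b\in B$ and linear functionals $f_a$ with $|f_a|\leq\Psi$. Consider a maximizing system for some $j<m$. There is a $v_{j+1}\in B$ at $\Psi$-distance more than $\delta$ from the span of $v_1,\dots,v_j$. By the Hahn-Banach theorem there is an $f_{j+1}$ vanishing on this span, with $|f_{j+1}|\leq\Psi$ and $f_{j+1}(v_{j+1})>\delta$. Hence $\Delta_{j+1}\geq\delta\Delta_j$.

A maximizing matrix for $j=m$ is therefore invertible, and by Cramer's rule the entries of its inverse are at most $\Delta_{m-1}/\Delta_m\leq1/\delta$ in absolute value. Let $E$ be the span of its vectors $v_1,\dots,v_m$. For $w=\sum_bc_bv_b$ we obtain $|c_b|\leq m\Psi(w)/\delta$, so $\Phi(w)\leq m^2\Psi(w)/\delta$. This is (ii).
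\end{proof}

Next we show that most sections of $B$ parallel to a subspace have about the same volume radius. This is an instance of the concentration of information content, see \cite{BM}; we include a proof of the form we need.

\begin{lemma}\label{lem2}
Let $E$ be a subspace of dimension $m$, $1\leq m<n$, and let $g(z)=\vol_E(B\cap(z+E))^{1/m}$. There is an $s>0$ such that
$$Z=\{z\in B\mid g(z)\notin[\tfrac34s,\tfrac54s]\}$$
has volume at most $9e^{-m/40}$.
\end{lemma}
\begin{proof}
Regard $g$ as a function on the image of $B$ in $\R^n/E$, with the quotient measure, so that $\int g^m=\vol(B)=1$. For $t>0$ let $a(t)$ be the measure of $\{g\geq t\}$. By the Brunn-Minkowski inequality $g$ is concave, and by the same inequality for its level sets, $\ln a$ is concave where $a>0$. The function $a$ is bounded, nonincreasing, left continuous and eventually $0$. Hence $t^ma(t)$ attains a positive maximum at some $s>0$, and $s^ma(s)\leq\int g^m=1$. If $a(us)>0$ and $0<\theta<1$, then
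$$\theta\ln\frac{a(us)}{a(s)}\leq\ln\frac{a((1+\theta(u-1))s)}{a(s)}\leq-m\ln(1+\theta(u-1)).$$
Dividing by $\theta$ and letting $\theta\to0$, we find $s^ma(us)\leq e^{m(1-u)}$ for all $u>0$.

Put $\omega(u)=(ue^{1-u})^m$. It follows that $mu^{m-1}s^ma(us)\leq4|\omega'(u)|$ whenever $|u-1|\geq\frac14$. Therefore,
\begin{align*}
\int_{g<3s/4}g^m&\leq\int_0^{3/4}mu^{m-1}s^ma(us)\,du\leq4\omega(\tfrac34),\\
\int_{g\geq5s/4}g^m&=(\tfrac54s)^ma(\tfrac54s)+\int_{5/4}^\infty mu^{m-1}s^ma(us)\,du\leq5\omega(\tfrac54).
\end{align*}
The sum of the left sides is at least $\vol(Z)$, and both $\omega(\frac34)$ and $\omega(\frac54)$ are less than $e^{-m/40}$.
\end{proof}

A typical section of $2B$ is thus exponentially larger than a typical section of a unit ball. If $E$ is as in (ii), it is also concentrated near a point. Together these facts produce the test points.

\begin{lemma}\label{lem3}
Let $k$ be large, let $m=200k<n$, and suppose that {\rm(ii)} holds. Let $|S|\leq e^k2^n$, and let $R\subseteq2B$ be a Borel set with $\mu(R)\geq e^{-k}$. Then there is an $R'\subseteq R$ with $\mu(R')\geq\frac12e^{-k}$ such that for each $y\in R'$ the set $R\cap B(y,m^6/n)$ contains $2^k$ points, no two of which lie in the same ball $B(x,1+k/n)$, $x\in S$.
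\end{lemma}
\begin{proof}
Take $E$ from (ii), and $g$, $s$, $Z$ from lemma \ref{lem2}, so that $\vol(Z)\leq9e^{-5k}$. The ball $B(0,1-\frac1n)$ has volume at least $\frac14$ and so contains some $z\notin Z$. Since $B(z,\frac1n)\subseteq B$,
\begin{equation}\label{slow}
1/n\leq g(z)\leq\tfrac54s.
\end{equation}

Let $r=1+k/n$. Then $r^m\leq r^n\leq e^k$, and the volumes of the balls $B(x,r)$, $x\in S$, add up to at most $e^{2k}2^n$. Delete from $R$ the points lying in more than $e^{4k}$ of these balls, and the points of $S+rZ$. The remaining set $R_1$ satisfies
$$\mu(R\setminus R_1)\leq e^{-2k}+9e^{-3k}.$$
If $y\in R_1\cap B(x,r)$, then $y=x+rz$ with $z\in B\setminus Z$, and $B(x,r)\cap(y+E)$ has measure $r^mg(z)^m\leq e^k(\frac54s)^m$. Writing $D(y)$ for the union of the balls $B(x,r)$, $x\in S$, that contain $y$, we obtain
\begin{equation}\label{block}
\vol_E(D(y)\cap(y+E))\leq e^{5k}(\tfrac54s)^m\quad\text{for all }y\in R_1.
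\end{equation}

Let $L(y)=2B\cap(y+E)$, and let $R'$ consist of those $y\in R_1$ for which
\begin{align}
\vol_E(L(y))&\geq(\tfrac32s)^m,\label{ga}\\
\vol_E(L(y)\cap R_1)&\geq e^{-2k}\vol_E(L(y)),\label{gb}\\
\vol_E(L(y)\setminus B(y,m^6/n))&\leq s^m.\label{gc}
\end{align}
Since $\vol_E(L(y))=(2g(y/2))^m$, inequality \eqref{ga} can fail only on $2Z$, and $\mu(2Z)\leq9e^{-5k}$. By Fubini's theorem, the points of $R_1$ violating \eqref{gb} have $\mu$-measure at most $e^{-2k}$. For \eqref{gc}, let $\gamma=n/(4m^4)$. By \eqref{cov} and (ii) we have $\psi(w/2)\leq e^{-2\gamma\Phi(w)}$ on $E$. The $\mu$-average of the left side of \eqref{gc} is therefore
$$\int_{\substack{w\in E\\ \Phi(w)>m^6/n}}\psi(w/2)\,dw\leq e^{-m^2/4}\int_Ee^{-\gamma\Phi(w)}\,dw=e^{-m^2/4}\,m!\,\gamma^{-m}.$$
By \eqref{slow} this is at most $e^{-m^2/4}(5m^5)^ms^m\leq e^{-2k}s^m$, so \eqref{gc} fails on a set of $\mu$-measure at most $e^{-2k}$. Altogether $\mu(R\setminus R')\leq3e^{-2k}+18e^{-3k}\leq\frac12e^{-k}$.

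Now fix $y\in R'$ and let $W=R_1\cap L(y)\cap B(y,m^6/n)$. From \eqref{ga}, \eqref{gb}, \eqref{gc} and $(6/5)^{200}>e^{36}$ we get
$$\vol_E(W)\geq e^{-2k}(\tfrac32s)^m-s^m>e^{30k}(\tfrac54s)^m.$$
In view of \eqref{block} we may successively choose $y_i\in W\setminus\bigcup_{j<i}D(y_j)$, distinct from the earlier points, for $i=1,\dots,2^k$. These points are as required.
\end{proof}

Lemma \ref{lem3} joins exponentially many savings at a polynomial price for each. We now use it to show that a sufficiently large saving can always be increased, which $(C)$ does not allow.

\begin{theorem}\label{mainth}
There is an absolute constant $K$ such that $|S|\leq K2^n$ for every finite set $S$ of unit vectors satisfying $(C)$ in an $n$-dimensional Minkowski space. Consequently,
$$2^n\leq s(n)\leq v(n)\leq K2^n\quad\text{for all }n\geq2.$$
\end{theorem}
\begin{proof}
Fix a large integer $k_0$, and suppose that $S$ satisfies $(C)$ and has at least $2^{k_0+n}$ elements. We may assume $|S|=2^{k_0+n}$. We derive a contradiction, so that $K=2^{k_0}$ will do.

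For a finite nonempty $Y$, let $J(Y)$ be the set of $x\in S$ such that $\Phi(x-y)<1-\frac1n$ for some $y\in Y$, and put
$$\sigma(Y)=|J(Y)|-n\lambda(Y).$$
If $Y$ meets $2B$, then $(C)$ gives $|J(Y)|/n\leq\lambda(Y\cup\{0\})\leq\lambda(Y)+2$, that is,
\begin{equation}\label{top}
\sigma(Y)\leq2n.
\end{equation}
For an integer $j\geq1$ let $p(j)=2(200j)^6$. Let $R_j$ be the set of $y\in2B$ for which there is a finite $Y$ with
$$y\in Y\subseteq B(y,j/n)\qquad\text{and}\qquad\sigma(Y)\geq p(j).$$
A small translation of $Y$ does not decrease $\sigma(Y)$, so $R_j$ is relatively open in $2B$. Call $j$ {\it heavy} if $\mu(R_j)\geq e^{-j}$. By \eqref{top}, a heavy $j$ satisfies $(200j)^6\leq n$. We may therefore let $k$ be the least integer such that $k\geq k_0$ and no $j>k$ is heavy.

Let $\nu(y)=|J(\{y\})|=\sigma(\{y\})$. For $j>k$ we have $\mu\{\nu\geq p(j)\}\leq\mu(R_j)<e^{-j}$. Hence every Borel set $U\subseteq2B$ satisfies
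\begin{equation}\label{upper}
\int_U\nu\,d\mu\leq p(k+1)\mu(U)+\sum_{j>k}p(j+1)e^{-j}\leq p(k+1)\mu(U)+1.
\end{equation}
On the other hand,
\begin{equation}\label{count}
\int_U\nu\,d\mu=2^{-n}\sum_{x\in S}\vol\bigl(U\cap B(x,1-\tfrac1n)\bigr),
\end{equation}
and each of the balls on the right lies in $2B$ and has volume at least $\frac14$. Taking $U=2B$ we obtain $2^{k_0-2}\leq p(k+1)+1$. As $k_0$ is large, this forces $k>k_0$. By the minimality of $k$, it follows that $k$ is heavy. In particular $n\geq m^6$, where $m=200k$.

We apply lemma \ref{lem1}. For a set $U$ as in (i), \eqref{upper} and \eqref{count} would give
$$2^{k_0}(\tfrac14-\tfrac1{10})\leq p(k+1)e^{-200k}+1\leq2,$$
which is false. So (ii) holds, and since $|S|\leq e^k2^n$, lemma \ref{lem3} applies to $R=R_k$.

Let $y\in R'$, and let $y_1,\dots,y_{2^k}\in R_k\cap B(y,m^6/n)$ be the points given by that lemma. Choose finite sets $Y_i$ with $y_i\in Y_i\subseteq B(y_i,k/n)$ and $\sigma(Y_i)\geq p(k)=2m^6$. If $x\in J(Y_i)$, then $y_i\in B(x,1+k/n)$. The sets $J(Y_i)$ are therefore pairwise disjoint. Put $Y=\{y\}\cup\bigcup_iY_i$. Joining $y$ to each $y_i$ shows that
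$$\lambda(Y)\leq\sum_i\bigl(\lambda(Y_i)+m^6/n\bigr),$$
and so
$$\sigma(Y)\geq\sum_i\bigl(\sigma(Y_i)-m^6\bigr)\geq2^km^6.$$
Also $y\in Y\subseteq B(y,k'/n)$, where $k'=k+m^6$. Since $p(k')$ is a fixed polynomial in $k$, and $k\geq k_0$ is large, we have $2^km^6\geq p(k')$. Thus $R'\subseteq R_{k'}$, and $\mu(R_{k'})\geq\frac12e^{-k}\geq e^{-k'}$. Then $k'>k$ is heavy, contrary to the choice of $k$.

The bounds on $s(n)$ and $v(n)$ now follow from the derivation of $(C)$ and theorem \ref{th1}.
\end{proof}

The constant $K$ given by this proof is very large, so theorem \ref{th2} is the better estimate in moderate dimensions. Cieslik's exact inequality $v(n)\leq2^{n+1}-2$ is not decided here. It seems possible that in fact $v(n)=(1+o(1))2^n$.

\end{document}
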